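# Almost optimal weak convergence rate in the averaging principle for the slow-fast $\Phi^4_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two fully coupled $\Phi^4_3$ equations on the torus which evolve on different time scales. For all masses and all defocusing coupling constants, we prove that the slow component converges to the solution of the averaged equation with every weak order below the optimal order 1. The error is integrated over the initial value with respect to the Gibbs measure, and the estimate is uniform in the ultraviolet cutoff. Consequently, averaging commutes with the continuum limit. The main tools are transport inequalities, Bochner's formula and a comparison of different cutoffs.

## 1. Introduction

This paper concerns the following slow-fast system on the three-dimensional torus:
$$
\begin{cases}
\partial_tu=(\Delta-1)u-\lambda_1u^3-g\,uv^2-(r_1-\infty)u+\sqrt2\,\xi_1,\\[2pt]
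\partial_tv=\frac1\varepsilon\big[(\Delta-1)v-\lambda_2v^3-g\,u^2v-(r_2-\infty)v\big]+\sqrt{2/\varepsilon}\,\xi_2 .
\end{cases}\tag{1.1}
$$
Here $\varepsilon\in(0,1]$, the $\xi_a$ are independent space-time white noises, and $\infty$ stands for divergent counterterms. The system describes the relaxation of two order parameters with different kinetic coefficients [FHM]. Both components are distributions, so none of the nonlinear terms has a classical meaning. For the scalar equation, solutions were constructed in [H, CC] and obtained as lattice limits in [HM, ZZ].

The averaging principle predicts that, as $\varepsilon\to0$, the term $v^2$ in the first equation may be replaced by its mean under the invariant measure of the second equation with $u$ frozen. Khasminskii's method [K] was carried over to reaction-diffusion equations by Cerrai and Freidlin [CF, C]. Convergence rates were obtained by Bréhier [B1, B2] and by Röckner, Xie and Yang [RXY]. Using the Poisson equation, Ge, Sun and Xie [GSX] proved strong order $1/2$ and weak order $1$ for smooth Lipschitz coefficients, trace-class noise and a strongly dissipative fast equation. Later works allow rough coefficients [CZ] or rough drivers [LPXY].

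None of these equations needs renormalization. For singular SPDEs, local well-posedness of FitzHugh–Nagumo systems is known [BeK], as is periodic homogenization in two dimensions [CX, HS]. To our knowledge, no averaging principle has been published for a fully coupled system such as (1.1).

For finite dimensional gradient systems, the closest results are [LL, LLO, DLPSS]. They assume a functional inequality for the frozen equation, uniform in the slow variable, and a bound on the mixed second derivative of the potential. Neither is available here. The mixed derivative is multiplication by $2g\,uv$, which has regularity below $-1$. The frozen equation is a $\Phi^4_3$ equation in the equally rough potential $g\!:\!u^2\!:$, whereas the mixing results [BD, PW] concern a constant mass.

Our aim is to prove the averaging principle for (1.1) without any assumption of smallness or strong dissipativity. Let $u^{N,\varepsilon}$ and $\bar u^N$ be the slow component and the averaged solution on a lattice of spacing $1/N$, and let $\mu_N$ be the Gibbs measure. For every $\kappa>0$, $t>0$ and bounded Lipschitz function $F$ on $H^{-1}$, we show that
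$$
\sup_N\int\big|\mathbb E_xF(u^{N,\varepsilon}_t)-\mathbb E_xF(\bar u^N_t)\big|\,\mu_N(dx)\le C\varepsilon^{1-\kappa}.
$$
The exponent cannot exceed $1$. We deduce that the averaged equations have a continuum limit, and that the slow component of (1.1) converges to it at the same rate.

Section 2 states the results and outlines the proof. Section 3 estimates the spectral gap of the frozen equation, and Section 4 proves the averaging principle. The appendix contains the Gaussian estimates, the a priori estimates and the comparison of two lattices.

Throughout, $C$ and $c$ denote large and small positive constants which do not depend on $N$ or $\varepsilon$.

## 2. Notations and main results

### 2.1. Notation and assumptions

Our only assumption is the following.

**A.** $\lambda_1,\lambda_2>0$, $g\ge0$ and $r_1,r_2\in\mathbb R$.

For odd $N\ge3$ let $\mathbb T_N=(N^{-1}\mathbb Z/\mathbb Z)^3$ and $\int f=N^{-3}\sum_xf(x)$. The corresponding inner product and $L^2$ norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. Gradients $\nabla$ and Wiener processes refer to this inner product.

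Let $A=1-\Delta$, where $\Delta$ is the nearest-neighbour Laplacian. Its eigenvalues satisfy $\omega_k\asymp\langle k\rangle^2$, where $k\in\mathbb Z^3/N\mathbb Z^3$ and $\langle k\rangle=1+|k|$. We identify a lattice function with the trigonometric polynomial with frequencies in $(-N/2,N/2)^3$ that interpolates it. Fields on different lattices can then be compared in $H^s=H^s(\mathbb T^3)$.

Put $G_n(k)=\sum_{k_1+\dots+k_n=k}\prod_i\omega_{k_i}^{-1}$ and $G_0(k)=1_{k=0}$. We have
$$
G_2(k)\le C\langle k\rangle^{-1},\qquad G_3(k)\le C\log N,\qquad \sum_q\langle q\rangle^{-5/2}\langle k-q\rangle^{-2}\le C\langle k\rangle^{-3/2}.\tag{2.1}
$$

Fix a smooth even function $\chi$ which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For dyadic $J\ge1$, let $\pi_J$ be the Fourier multiplier $\chi(k/J)$ if $J\le N/8$, and the identity otherwise. Set
$$
\Delta_1=\pi_1,\qquad \Delta_J=\pi_J-\pi_{J/2},\qquad \|f\|_\alpha=\sup_JJ^\alpha\|\Delta_Jf\|_\infty .
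$$
There are $O(\log N)$ nonzero blocks. Write $fh=f\prec h+f\circ h+f\succ h$ for Bony's decomposition. The following standard estimates hold uniformly in $N$ for $0<\alpha\le1$ (see [MP] for the lattice calculus):
$$
\begin{gathered}
\|e^{-tA}\Delta_Jf\|_\infty\le Ce^{-cJ^2t}\|\Delta_Jf\|_\infty,\qquad \|A\Delta_Jf\|_\infty\le CJ^2\|\Delta_Jf\|_\infty,\\
\|f\succ h\|_{-\alpha}\le C\|f\|_{-\alpha}\|h\|_\infty,\qquad \|fh-f\succ h\|_\infty\le C\log N\,\|f\|_{-\alpha}\|h\|_\alpha,\\
\|f\prec h\|_{-1/2}\le C\|f\|_{-1}\|h\|_{1/2},\qquad \|fh\|_\alpha\le C\big(\|f\|_\alpha\|h\|_\infty+\|f\|_\infty\|h\|_\alpha\big).
\end{gathered}\tag{2.2}
$$
Let $[h]_\alpha=\|h\|_{L^1}+\sup_{y\ne0}|y|^{-\alpha}\|h(\cdot+y)-h\|_{L^1}$. Since $\|(1-\pi_J)h\|_{L^1}\le CJ^{-\alpha}[h]_\alpha$, summing over blocks gives
$$
\Big|\int fh\Big|\le C\log N\,\|f\|_{-\alpha}[h]_\alpha.\tag{2.3}
$$

For $\varphi=(u,v)$ let $V(\varphi)=\frac{\lambda_1}4u^4+\frac{\lambda_2}4v^4+\frac g2u^2v^2$. Subscripts on $V$ denote partial derivatives. The usual counterterms are given by $\gamma_1=\sum_k\omega_k^{-1}$, $\gamma_2=G_3(0)$ and
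$$
B_{aa'}=\tfrac16\sum_{i,j,l}V_{aijl}V_{a'ijl}=(6\lambda_a^2+2g^2)\delta_{aa'},\qquad r_a^N=r_a-(3\lambda_a+g)\gamma_1+B_{aa}\gamma_2 .
$$
They do not depend on $\varepsilon$. We regard $r$ and $r^N$ as diagonal matrices and set
$$
S(\varphi)=\tfrac12\langle\varphi,(A+r^N)\varphi\rangle+\int V(\varphi),\qquad \mu_N(d\varphi)\propto e^{-S(\varphi)}d\varphi .
$$
The lattice version of (1.1) is
$$
du=-\nabla_uS\,dt+\sqrt2\,dW^1,\qquad dv=-\varepsilon^{-1}\nabla_vS\,dt+\sqrt{2/\varepsilon}\,dW^2.\tag{2.4}
$$
Its solution $\varphi^{N,\varepsilon}=(u^{N,\varepsilon},v^{N,\varepsilon})$ is reversible with respect to $\mu_N$.

### 2.2. Main results

Disintegrate $\mu_N(du,dv)=\bar\mu_N(du)\mu^u_N(dv)$. Then $\mu_N^u$ is the invariant measure of the frozen equation
$$
dv=-\nabla_vS(u,v)\,dt+\sqrt2\,dW^2 .
$$
For a function $F(u,v)$, write $\Pi F(u)=\int F(u,v)\,\mu_N^u(dv)$. The averaged equation is
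$$
d\bar u=-\Big[(A+r_1^N)\bar u+\lambda_1\bar u^3+g\,\bar u\int v^2\,\mu_N^{\bar u}(dv)\Big]dt+\sqrt2\,dW^1.\tag{2.5}
$$
Its drift is $-\nabla\bar S$, where $\bar S(u)=-\log\int e^{-S(u,v)}dv$. Both (2.4) and (2.5) have smooth coefficients and a quadratic Lyapunov function, so they are globally well posed.

Let $0=t_0<t_1<\dots<t_n\le T$. Let $F_1,\dots,F_n$ be $1$-Lipschitz functions on $H^{-1}\times H^{-1}$ which are bounded by $1$. For an initial value $x=(u_0,v_0)$ define
$$
\Phi_{N,\varepsilon}(x)=\mathbb E_x\prod_iF_i(\varphi^{N,\varepsilon}_{t_i}),\qquad \Phi_{N,0}(x)=\mathbb E_{u_0}\prod_i(\Pi F_i)(\bar u^N_{t_i}).
$$

**Theorem 2.1 (Weak convergence).** *Under* A*, for all $\kappa,T>0$ there is $C_{\kappa,T}$ such that, for all $\varepsilon\in(0,1]$,*
$$
\sup_N\|\Phi_{N,\varepsilon}-\Phi_{N,0}\|_{L^1(\mu_N)}\le C_{\kappa,T}\,\varepsilon^{1-\kappa}\sum_{i=1}^n\frac1{t_i-t_{i-1}}.\tag{2.6}
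$$

**Theorem 2.2 (Continuum limit).** *Assume* A*, and consider the stationary solutions of* (2.4) *and* (2.5).

1. *As $N\to\infty$, the process $\varphi^{N,\varepsilon}$ converges in law in $C([0,T];H^{-1}\times H^{-1})$ to a process $(u^\varepsilon,v^\varepsilon)$. The process $\bar u^N$ converges in law in $C([0,T];H^{-2})$ to a process $\bar u$.*
2. *If the $F_i$ depend only on $u$, then $|\mathbb E\prod_iF_i(u^\varepsilon_{t_i})-\mathbb E\prod_iF_i(\bar u_{t_i})|$ is bounded by the right-hand side of* (2.6).
3. *As $\varepsilon\to0$, the process $u^\varepsilon$ converges in law to $\bar u$ in $C([0,T];H^{-2})$. So does $u^{N,\varepsilon}$ when $N\to\infty$ and $\varepsilon\to0$ at arbitrary relative speeds.*

The next result takes the place of the dissipativity assumption. Let $C_P(u)$ be the Poincaré constant of $\mu_N^u$, that is, the inverse spectral gap of the frozen equation.

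**Theorem 2.3 (Spectral gap).** *Under* A*, for all $p\ge1$ and $\kappa>0$ we have $\int C_P(u)^p\,\bar\mu_N(du)\le C_{p,\kappa}N^\kappa$. The Poincaré constant of $\mu_N$ itself is at most $C_\kappa N^\kappa$.*

**Remark 2.4.** Order $1$ cannot be improved even on a fixed lattice; see Remark 4.2. We do not know whether $\kappa=0$ is allowed in (2.6), and we do not prove a strong rate. The continuum processes are defined here as lattice limits. The gradient structure is essential to our argument, and the estimate is integrated over the initial value rather than pointwise in it.

### 2.3. Idea of proof

The action $S$ fails to be convex only by powers of $\log N$. Together with Theorem 2.3 and Bochner's formula, this gives the averaging error $\varepsilon N^\kappa$. A lattice $\mathbb T_N$ can then be replaced by $\mathbb T_L$, with $L$ a large power of $1/\varepsilon$, which removes the dependence on $N$.

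Theorem 2.3 is more delicate, because $C_P(u)$ is exponential in the defect of convexity and powers of $\log N$ are no longer harmless. Here we replace $\mathbb T_N$ by $\mathbb T_L$ with $L$ a power of $\log N$. We then prove that the defect has superexponential tails.

Both replacements take place in the following setting. The mobility matrix $m(t)$ is the identity for $t\le0$. For $t>0$ it is either $\operatorname{diag}(1,1/\varepsilon)$ (the *coupled case*) or $\operatorname{diag}(0,1)$ (the *frozen case*, where we put $\varepsilon=1$). Component $a$ is *active* at time $t$ if $m_a(t)>0$. Let $K\ge K_0+\log N+1/\varepsilon$, with $K_0$ a large constant, and consider
$$
d\varphi=-m\nabla S(\varphi)\,dt+\sqrt{2m}\,dW,\qquad t\in[-K,K].\tag{2.7}
$$
Different lattices share their common Fourier modes of $W$. A superscript indicates the lattice when necessary.

We write $x\preceq y$ for $x\le K^Cy$. The exponent $C$ depends only on the coefficients and on the exponents in any hypotheses written with $\preceq$.

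Let $Z$ solve $dZ=-mAZ\,dt+\sqrt{2m}\,dW$ from time $-\infty$. With $\tau_a(s,t)=\int_s^tm_a$, define
$$
(If)_a(t)=\int_{-K}^te^{-\tau_a(s,t)A}f_a(s)\,m_a(s)\,ds,\qquad X=\,:\!V''(Z)\!:\,,\quad \Xi=\,:\!V'(Z)\!:\,,\quad Y=-I\Xi .
$$
Then $\varphi=Z+Y+\psi$ solves (2.7) with an additional drift $mb$ if and only if
$$
\partial_t\psi=-m\big(A\psi+\mathcal N(\psi)-b\big),\tag{2.8}
$$
where, with $f=Y+\psi$,
$$
\mathcal N(\psi)=Xf+V''(f)Z+V'(f)+(r+\gamma_2B)(Z+f).
$$
We call $b$ the forcing. The following proposition is proved in the appendix.

**Proposition 2.5.** *Let $L\le N$. There is an event $\Omega_K$, determined by $W$ and of probability at least $1-e^{-K}$, on which the following hold.*

(a) *On both lattices, $\|Z\|_{-1/2}+\|X\|_{-1}+\|Y\|_{1/2}\preceq1$. Suppose that $\psi$ solves* (2.8) *on $[s,s']$ with $\|b\|_\infty\preceq1+\|\psi\|_\infty$. Suppose also that each component is either active throughout or satisfies $\|\psi_a\|_1\preceq1$. Then $\|\psi\|_1\preceq1$ on $[s+1,s']$, whatever the initial value.*

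(b) *Let $L\ge K^C$ with $C$ large, and let $s\le-1$. Suppose that $\psi$ solves* (2.8) *on $\mathbb T_N\times[s,s']$ with $\|\psi\|_1+\|b\|_{-1/2}\preceq1$. Then there is a solution $\tilde\psi$ of* (2.8) *on $\mathbb T_L\times[s+1,s']$ with forcing $\pi_{J_0}b+e$, where $L^c\le J_0\le L/8$, such that*
$$
\|\tilde\psi\|_1\preceq1,\qquad \|e\|_{-1}+\big|(Y^N+\psi)-(Y^L+\tilde\psi)\big|+\|Z^N-Z^L\|_{H^{-1}}\preceq L^{-c}.
$$
*The function $\tilde\psi$ is given by a non-anticipating formula which also makes sense outside $\Omega_K$.*

(c) *Suppose moreover that $b=0$ and that $\psi$ is adapted. Then there is an adapted solution $\psi^\sharp$ of* (2.8) *on $\mathbb T_L\times[s+1,s']$ with $\|\psi^\sharp-\tilde\psi\|_1\preceq L^{-c}$. Its forcing satisfies $\int|m^{1/2}b^\sharp|^2dt\le L^{-c}$ on the whole probability space. Its restriction to $t\le0$ does not depend on the mobility after time $0$.*

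By (a) and (2.2), whenever $\|\psi\|_1+\|\psi'\|_1\preceq1$ we have
$$
\|\mathcal N(\psi)-\mathcal N(\psi')-X\succ(\psi-\psi')\|_{-1/2}\preceq\|\psi-\psi'\|_1 .\tag{2.9}
$$
In particular $\|\mathcal N(\psi)-\mathcal N(\psi')\|_{-1}\preceq\|\psi-\psi'\|_1$.

Put $\varphi^\sharp=Z^L+Y^L+\psi^\sharp$, and let $\varphi^L$ solve (2.7) on $\mathbb T_L$ with the same initial value. Girsanov's theorem gives, for $G\ge0$,
$$
\|\mathrm{Law}(\varphi^\sharp)-\mathrm{Law}(\varphi^L)\|_{TV}\le CL^{-c},\qquad \mathbb EG(\varphi^\sharp)\le C\big(\mathbb EG(\varphi^L)^2\big)^{1/2}.\tag{2.10}
$$
This is the control-and-reimburse strategy of Kulik and Scheutzow [KS].

## 3. The frozen equation

### 3.1. Estimates of the invariant measures

The Hessian of $S$ is $A+U(\varphi)$, where $U(\varphi)=V''(\varphi)+r^N$. Define
$$
\Lambda(\varphi)=\log N+\|\varphi\|_{-1/2}+\|U(\varphi)\|_{-1},\qquad \mathcal E(\delta)=\|\delta\|_{H^1}^2+\|\delta\|_{L^4}^4 .
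$$
For $\varphi=Z+f$ we have $U(\varphi)=X+V'''(Z)f+V''(f)+r+\gamma_2B$. Applying Proposition 2.5(a) to the solution started from $\mu_N$ gives $\mu_N(\Lambda>K^C)\le e^{-K}$ for every admissible $K$. Hence
$$
\|\Lambda\|_{L^p(\mu_N)}\le C_p(\log N)^C,\qquad \int e^{\Lambda^c}d\mu_N\le CN.\tag{3.1}
$$

The terms of degree $2,3,4$ in the Taylor expansion of $S(\varphi+\delta)$ are
$$
Q_2=\tfrac12\langle\delta,(A+U(\varphi))\delta\rangle,\qquad Q_3=\int\varphi\cdot V'(\delta),\qquad Q_4=\int V(\delta).
$$
By (2.3), interpolation and Young's inequality, for any $\eta>0$,
$$
\begin{aligned}
|\langle\delta,U\delta\rangle|+|Q_3|&\le C\Lambda^2\big(|\delta|\,\|\delta\|_{H^1}+\|\delta\|_{L^4}^2\|\delta\|_{H^{1/2}}\big)\\
&\le\eta\mathcal E(\delta)+C_\eta\Lambda^8|\delta|^2\le2\eta\mathcal E(\delta)+C_\eta\Lambda^{16}.
\end{aligned}\tag{3.2}
$$
Introduce
$$
\mathcal D(x,y)=S(y)-S(x)-\langle\nabla S(x),y-x\rangle,\qquad \mathcal M(\varphi,\delta)=\langle\nabla S(\varphi+\delta)-\nabla S(\varphi),\delta\rangle .
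$$
Then $\mathcal D(\varphi,\varphi+\delta)=Q_2+Q_3+Q_4$ and $\mathcal D(\varphi+\delta,\varphi)=Q_2+2Q_3+3Q_4$, and $\mathcal M$ is their sum. Therefore
$$
\mathcal D(\varphi,\varphi+\delta)\wedge\mathcal D(\varphi+\delta,\varphi)\ge c\,\mathcal E(\delta)-C\Lambda(\varphi)^{16},\qquad \mathcal M(\varphi,\delta)\ge-C\Lambda(\varphi)^8|\delta|^2.\tag{3.3}
$$
These bounds involve $\Lambda$ at only one of the two points, while $\delta$ is arbitrary.

We combine them with the above-tangent inequality [CE, CGH], in the spirit of Barthe and Kolesnikov [BK]. It states that, if $\mu\propto e^{-S}$ and $\mathcal T$ is the Brenier map from $\nu_0$ to $\nu_1$, then the relative entropies satisfy
$$
H(\nu_1|\mu)\ge H(\nu_0|\mu)+\int\Big[\big\langle\nabla\log\tfrac{d\nu_0}{d\mu}(x),\mathcal Tx-x\big\rangle+\mathcal D(x,\mathcal Tx)\Big]\nu_0(dx).\tag{3.4}
$$

**Lemma 3.1.** (i) *There is $c_*>0$ such that, if $F(\varphi+\delta)\le G(\varphi)+c_*\mathcal E(\delta)$ for all $\varphi,\delta$, then*
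$$
\log\int e^Fd\mu_N\le\int(G+C\Lambda^{16})\,d\mu_N .
$$
*The same holds for each $\mu_N^u$, with shifts of $v$ only.*

(ii) *The semigroup $P_t$ of* (2.4) *with $\varepsilon=1$ satisfies $\|P_1\|_{L^2(\mu_N)\to L^\infty}\le\exp(C(\log N)^C)$.*

*Proof.* (i) Take $\nu_0=\mu_N$ and $\nu_1=\nu$ in (3.4). By (3.3),
$$
\int F\,d\nu-H(\nu|\mu_N)\le\int(G+C\Lambda^{16})\,d\mu_N .
$$
Now take the supremum over $\nu$ with bounded, compactly supported density. The proof for $\mu^u_N$ is identical.

(ii) Take $\nu_0=f^2\mu_N$ and $\nu_1=\mu_N$, and apply (3.3) at the point $\mathcal Tx$, whose law is $\mu_N$. Write $\mathcal I=\int|\nabla f|^2d\mu_N$, $d^2=\int|\mathcal Tx-x|^2d\nu_0$ and $E_N=C(\log N)^C$. For all $s>0$ we get
$$
\mathrm{Ent}_{\mu_N}(f^2)\le2\mathcal I^{1/2}d-cd^4+E_N\le s\mathcal I+Cs^{-2}+E_N .
$$
Use Gross's differentiation of $\log\|P_tf\|_{L^{p(t)}}$ as in [DS], with $p(t)=2e^{t/(1-t)}$ and $s=4(p-1)/p'\ge2(1+\log p)^{-2}$. It yields
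$$
\log\|P_1\|_{L^2\to L^\infty}\le\int_2^\infty\big(E_N+C(1+\log p)^4\big)\frac{dp}{p^2}.\qquad\square
$$

The defect of monotonicity of the frozen drift is
$$
\Gamma(\varphi)=\sup_\delta\big\{|\delta|^2-\mathcal M(\varphi,(0,\delta))\big\}\ge0 .
$$
It is essential that the exponent in the next lemma is larger than $1$.

**Lemma 3.2.** $\displaystyle\log\int\exp(\Gamma^{5/4})\,d\mu_N\le C(\log N)^C$.

*Proof.* For $\varphi=(u,v)$ and any shift $\psi=(\psi_1,\psi_2)$,
$$
\begin{aligned}
\mathcal M(\varphi+\psi,(0,\delta))={}&\langle\delta,(A+U_{22}(\varphi))\delta\rangle+3\lambda_2\int v\delta^3+\int(2g\,u\psi_1+6\lambda_2v\psi_2)\delta^2\\
&+g|\psi_1\delta|^2+\lambda_2\int\delta^2(3\psi_2^2+3\psi_2\delta+\delta^2).
\end{aligned}
$$
The second line is at least $g|\psi_1\delta|^2+c|\psi_2\delta|^2+c\|\delta\|_{L^4}^4$.

If a prime denotes a spatial translate, then
$$
\psi_a'\delta'^2-\psi_a\delta^2=(\psi_a'-\psi_a)\delta\delta'+(\delta'-\delta)(\psi_a'\delta'+\psi_a\delta).
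$$
Hence (2.3) gives, with $\Lambda=\Lambda(\varphi)$,
$$
\begin{aligned}
\Big|\int\varphi_a\psi_a\delta^2\Big|&\le C\Lambda^2\big(\|\psi\|_{H^{1/2}}\|\delta\|_{L^4}^2+|\psi_a\delta|\,\|\delta\|_{H^{1/2}}\big)\\
&\le\eta\big(\mathcal E(\delta)+|\psi_a\delta|^2\big)+C_\eta\big(\Lambda^4\|\psi\|_{H^{1/2}}^2+\Lambda^{16}\big).
\end{aligned}
$$
The other terms are handled by (3.2). Since $\|\psi\|_{H^{1/2}}^2\le|\psi|\,\|\psi\|_{H^1}\le C\mathcal E(\psi)^{3/4}$, we obtain
$$
\Gamma(\varphi+\psi)\le C\Lambda^{16}+C\Lambda^4\mathcal E(\psi)^{3/4}.
$$
Thus $\Gamma(\varphi+\psi)^{5/4}\le c_*\mathcal E(\psi)+C\Lambda^{80}$. Apply Lemma 3.1(i) and (3.1). $\square$

Put $\Theta(u)=\int\Lambda^{16}d\mu_N^u$. By (3.1), $\|\Theta\|_{L^p(\bar\mu_N)}\le C_p(\log N)^C$.

**Lemma 3.3.** *For all fields $u$ and $h$,*
$$
\mathrm{Var}_{\mu_N^u}\langle\nabla_uS,h\rangle\le C\Theta(u)^5\|h\|_{H^{1/2}}^2,\qquad \langle h,\nabla^2\bar S(u)h\rangle\ge c\|h\|_{H^1}^2-C\Theta(u)^{10}|h|^2 .
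$$

*Proof.* Expectations here refer to $\mu_N^u$, which is even in $v$. We use the fact that $\mathbb Ee^{\pm F}\le e^M$ with $M\ge1$ implies $\mathbb EF^2\le CM^2$.

For $\|f\|_{H^{-1}}=1$, Lemma 3.1(i) gives $\mathbb Ee^{\pm\langle f,v\rangle}\le e^{C\Theta}$. Hence $\mathbb E|\langle f,v\rangle|^2\le C\Theta^2\|f\|_{H^{-1}}^2$ for all $f$. Applying this to each Fourier coefficient of $fv$ gives
$$
\mathbb E\|fv\|_{H^{-1}}^2\le C\Theta^2\sum_kG_2(k)|\hat f(k)|^2\le C\Theta^2\|f\|_{H^{-1/2}}^2 .
$$
Cauchy–Schwarz and (2.1) also give $\|\delta^2\|_{H^{1/2}}\le C\|\delta\|_{H^1}^2$. If $\|f\|_{H^{-1/2}}$ is a small enough constant, it follows that
$$
|\langle f,(v+\delta)^2-v^2\rangle|\le C\|fv\|_{H^{-1}}^2+c_*\|\delta\|_{H^1}^2 .
$$
Apply Lemma 3.1(i) to $\pm(\langle f,v^2\rangle-\mathbb E\langle f,v^2\rangle)$. By homogeneity,
$$
\mathrm{Var}\langle f,v^2\rangle\le C\Theta^4\|f\|_{H^{-1/2}}^2\quad\text{for all }f .
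$$
Take $f=guh$. By (2.3), $\|uh\|_{H^{-1/2}}^2\le C\Theta\|h\|_{H^{1/2}}^2$, and the first claim follows.

For the second claim, use
$$
\langle h,\nabla^2\bar Sh\rangle=\langle h,(A+\mathbb EU_{11})h\rangle-\mathrm{Var}\langle\nabla_uS,h\rangle .
$$
By (2.3) and the first claim, the terms other than $\langle h,Ah\rangle$ are bounded by $C\Theta^5|h|\,\|h\|_{H^1}$. $\square$

### 3.2. The spectral gap

**Proof of Theorem 2.3.** We use coupling by change of measure [ATW], and estimate its cost on a much coarser lattice.

**Step 1 (The control).** Let $R\ge N$ be large and put $K=(\log R)^2$. Let $L$ be the smaller of $N$ and the first odd integer above $K^{C_2}$, where the large constant $C_2$ is chosen last. If $L=N$, no change of lattice is needed, and the tildes and sharps below are to be omitted.

Consider the frozen case, and let $\varphi=(u,v)=Z+Y+\psi$ solve (2.7) with $\varphi_{-K}\sim\mu_N$. Apply Proposition 2.5(a) first up to time $0$, and then to the second component alone. On $\Omega_K$ this gives $\|\psi\|_1+\Lambda(\varphi)\preceq1$ on $[-K+2,K]$. Choose $C_1\ge1$ such that, by (3.3),
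$$
\mathcal M(\varphi_t,\delta)\ge-\tfrac18K^{C_1}|\delta|^2\quad\text{on this interval.}\tag{3.5}
$$

Let $\beta(t)=(e^{K-t}-1)^{-1}$, so that $\beta'=\beta+\beta^2$. Define $t_*$ by $\beta(t_*)=K^{C_1}$. Then $\int_2^{t_*}\beta\,dt\le C\log K$.

For any field $y$, let $v^y$ solve the frozen equation with slow variable $u_0$, initial value $v_0^y=y$ and the same noise. On $[2,K)$ add the drift $-\beta\delta$, where $\delta=v^y-v$.

**Step 2 (The cost).** We claim that on $\Omega_K$, simultaneously for all $y$, we have $\delta_t\to0$ as $t\uparrow K$ and
$$
\int_2^K\beta^2|\delta|^2dt\le C+C\int_2^{t_*}\beta\big(1+\Gamma(\varphi^\sharp_t)\big)dt.\tag{3.6}
$$
Here $\varphi^\sharp$ is given by Proposition 2.5(c) with $s=-3$, and $\Gamma$ is computed on $\mathbb T_L$.

Write $(u_0,v^y)=Z+Y+\psi^y$. Proposition 2.5(a) gives $\|\psi^y\|_1\preceq1$ on $[1,t_*]$. Let $\vartheta(t)$ be a smooth function equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, and put $\psi'=\psi+\vartheta(\psi^y-\psi)$. This function solves (2.8) on $[-3,t_*]$ with a forcing $b'$ in the second component. The forcing vanishes for $t\le1$, equals $-\beta\delta$ for $t\ge2$, and on $[1,2]$ equals
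$$
\vartheta'\delta+\mathcal N_2(\psi')-(1-\vartheta)\mathcal N_2(\psi)-\vartheta\mathcal N_2(\psi^y).
$$
The paraproducts with $X$ cancel in this expression, so $\|b'\|_{-1/2}\preceq1$ by (2.9).

Apply Proposition 2.5(b) to $\psi$ and $\psi'$. The two resulting functions agree up to time $0$, so their frozen first components coincide. Thus $\tilde\psi'-\tilde\psi=(0,\tilde\delta)$, and on $[2,t_*]$,
$$
\|\tilde\delta\|_1\preceq1,\qquad |\tilde\delta-\delta|+|\tilde\delta-\pi_{J_0}\delta|\preceq L^{-c}.
$$
Subtract the two equations on $\mathbb T_L$ and test with $\tilde\delta$. By (2.9), replacing the base point $\tilde\psi$ by $\psi^\sharp$ causes an error $\preceq L^{-c}$. The terms $e$ cause an error of the same size. If $C_2$ is large, all the errors add up to at most $1$, and so
$$
\tfrac12\tfrac d{dt}|\tilde\delta|^2\le-\mathcal M(\varphi^\sharp,(0,\tilde\delta))-\beta|\tilde\delta|^2+1\le\Gamma(\varphi^\sharp)+1-(1+\beta)|\tilde\delta|^2 .
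$$
Consequently
$$
\tfrac d{dt}\big(\beta|\tilde\delta|^2\big)+\beta^2|\tilde\delta|^2\le2\beta\big(1+\Gamma(\varphi^\sharp)\big).
$$
Since $\beta(2)|\tilde\delta_2|^2\preceq e^{-K}$, the quantity $\beta(t_*)|\delta_{t_*}|^2+\int_2^{t_*}\beta^2|\delta|^2$ is bounded by the right-hand side of (3.6).

After time $t_*$ we work on $\mathbb T_N$. By (3.5), $\frac12\frac d{dt}|\delta|^2\le-\frac78\beta|\delta|^2$. Hence $\frac d{dt}(\beta|\delta|^2)\le-\frac12\beta^2|\delta|^2$. This proves (3.6). It also shows that $\beta|\delta|^2$ stays bounded, so $\delta_t\to0$.

**Step 3 (The cost is $o(\log R)$).** The mobility is the identity on $[-2,-1]$, and the later evolution preserves $\mu_L$. Lemma 3.1(ii) and (2.10) therefore give, for $t\ge2$,
$$
\mathbb EG(\varphi_t^\sharp)\le e^{C(\log L)^C}\|G\|_{L^4(\mu_L)}.\tag{3.7}
$$
Take $G=\exp(\Gamma^{5/4}/4)$, and use Lemma 3.2 and Jensen's inequality. The average of $\Gamma(\varphi^\sharp_t)$ with respect to $\beta\,dt$ on $[2,t_*]$ exceeds $(\log R)^{9/10}$ with probability at most
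$$
\exp\big(C(\log L)^C-\tfrac14(\log R)^{9/8}\big).
$$
Recall that $\log L\le C\log\log R$. For large $R$, the cost (3.6) is therefore less than $E=(\log R)^{19/20}$, for all $y$, on an event $\Omega'\subset\Omega_K$ with
$$
1-\mathbb P(\Omega')\le\tfrac1{10}\exp\big(-(\log R)^{10/9}\big).
$$

**Step 4 (Doeblin's condition).** Outside a set of $u$ of $\bar\mu_N$-measure at most $\exp(-(\log R)^{10/9})$, we have $\mathbb P(\Omega'\mid u_0=u)\ge0.9$. Condition on such a value of $u_0$. Then $v_K$ has law $\mu_N^u$.

Switch the control off when its cost reaches $E$. The Girsanov density which removes it is $\exp(M-\frac12\langle M\rangle)$ for a martingale with $\langle M\rangle\le E/2$. By Chebyshev's inequality, this density is at least $e^{-E}$ with probability at least $0.9$.

On $\Omega'$ we have $v_K^y=v_K$. Hence the frozen transition kernel satisfies
$$
P^u_K(y,\cdot)\ge e^{-E}\nu_y,\qquad \nu_y\le\mu_N^u,\qquad \nu_y\text{ has mass at least }0.8 .
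$$
Any two of the measures $\nu_y$ have a common part of mass at least $0.6$. So $P^u_K$ contracts total variation by the factor $1-0.6e^{-E}$. By reversibility and the spectral theorem, $C_P(u)\le2Ke^E$. We have shown that, for all large $R\ge N$,
$$
\bar\mu_N\Big(C_P>2(\log R)^2e^{(\log R)^{19/20}}\Big)\le e^{-(\log R)^{10/9}}.
$$
Summing over dyadic $R$ proves the first assertion.

For $\mu_N$ itself, repeat the argument in the coupled case with $\varepsilon=1$, controlling both components and without conditioning. By (3.3), $\Gamma$ can be replaced by $C\Lambda^{16}$. By (3.1) and (3.7), $\mathbb E\Lambda(\varphi_t^\sharp)^{16}\le C(\log L)^C$. Markov's inequality then gives $\mathbb P(\Omega')\ge0.9$, which is all that Step 4 requires. $\square$

## 4. Weak averaging convergence rate

We first prove an estimate with a small loss in the cutoff. Let $P_t^\varepsilon$ and $\bar P_t$ be the semigroups of (2.4) and (2.5), with generators $\mathcal L_\varepsilon$ and $\bar{\mathcal L}$. In the next proposition, $L^p$ norms, expectations and the pairing $(\cdot,\cdot)$ refer to $\mu_N$.

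**Proposition 4.1.** *For all $\kappa>0$ and $0<t\le T$,*
$$
\big|(G,(P_t^\varepsilon-\bar P_t\Pi)F)\big|\le C_{\kappa,T}\,\varepsilon N^\kappa t^{-1}\|F\|_{L^6}\|G\|_{L^6}.
$$

*Proof.* **Step 1.** Put $\mathcal R_\varepsilon(z)=(z-\mathcal L_\varepsilon)^{-1}$ and $\bar{\mathcal R}(z)=(z-\bar{\mathcal L})^{-1}\Pi$. We omit the argument when $z=1$.

The set $(1-\bar{\mathcal L})C_c^\infty$ is dense in $L^6(\bar\mu_N)$. Indeed, a function $w\in L^{6/5}$ which annihilates it is smooth and solves $\bar{\mathcal L}w=w$. Testing this equation gives $\mathbb E\,\zeta^2|w|^{6/5}\le C\,\mathbb E|\nabla\zeta|^2|w|^{6/5}$ for every cutoff $\zeta$, so $w=0$.

We may therefore assume that $\|F\|_{L^6}=1$ and $h=\bar{\mathcal R}F\in C_c^\infty$. Set
$$
\rho=\langle\nabla_uS-\nabla\bar S,\nabla h\rangle,\qquad \sigma=F-\Pi F-\rho .
$$
Then $\Pi\sigma=0$ and $(1-\mathcal L_\varepsilon)h=\Pi F+\rho$. Hence $\mathcal R_\varepsilon F=h+\mathcal R_\varepsilon\sigma$, and by symmetry
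$$
(F,(\mathcal R_\varepsilon-\bar{\mathcal R})F)=(\mathcal R_\varepsilon F,\sigma)=(\sigma,\mathcal R_\varepsilon\sigma).\tag{4.1}
$$
For $w=\mathcal R_\varepsilon\sigma$, the conditional Poincaré inequality gives
$$
\varepsilon^{-1}\mathbb E|\nabla_vw|^2\le(\sigma,w)\le(\mathbb E\,C_P\sigma^2)^{1/2}(\mathbb E|\nabla_vw|^2)^{1/2}.
$$
Together with Lemma 3.3, this yields
$$
0\le(\sigma,\mathcal R_\varepsilon\sigma)\le\varepsilon\,\mathbb E\,C_P\sigma^2\le C\varepsilon\Big(\|C_P\|_{L^{3/2}}+\mathbb E\big[C_P\Theta^5|\nabla h|\,\|\nabla h\|_{H^1}\big]\Big).\tag{4.2}
$$

**Step 2.** We estimate $\nabla h$ by an integration by parts of the kind used by Liskevich and Semenov [LS]. Let $x$ be the $L^2$ norm of the Hilbert–Schmidt norm of $\nabla^2h$, and let $y=(\mathbb E|\nabla h|^3)^{2/3}$. Since $\|h\|_{L^6}\le1$ and $\|\bar{\mathcal L}h\|_{L^2}\le2$,
$$
y^{3/2}\le\mathbb E\big[|h|\,|\nabla h|\,(|\bar{\mathcal L}h|+|\nabla^2h|)\big]\le y^{1/2}(2+x).
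$$
Bochner's formula and Lemma 3.3 give
$$
4\ge\mathbb E(\bar{\mathcal L}h)^2=x^2+\mathbb E\langle\nabla h,\nabla^2\bar S\,\nabla h\rangle\ge x^2+c\,\mathbb E\|\nabla h\|_{H^1}^2-C\|\Theta^{10}\|_{L^3}\,y .
$$
As $y\le2+x$, it follows that $y+\mathbb E\|\nabla h\|_{H^1}^2\le C(\log N)^C$.

By Hölder's inequality and Theorem 2.3, the right-hand side of (4.2) is at most $C_\kappa\varepsilon N^\kappa$. The form (4.1) is nonnegative, so Cauchy–Schwarz gives
$$
|(G,(\mathcal R_\varepsilon-\bar{\mathcal R})F)|\le C_\kappa\varepsilon N^\kappa\|F\|_{L^6}\|G\|_{L^6}.\tag{4.3}
$$

**Step 3.** By Stein's theorem [S], a symmetric Markov semigroup extends to an analytic contraction semigroup on $L^6$ in the sector $|\arg t|<\pi/6$. For $|\arg z|\le7\pi/12$, both resolvents therefore have norm at most $C/|z|$ on $L^6$, with an absolute constant. The resolvent identity gives
$$
\mathcal R_\varepsilon(z)-\bar{\mathcal R}(z)=\big(1+(1-z)\mathcal R_\varepsilon(z)\big)(\mathcal R_\varepsilon-\bar{\mathcal R})\big(1+(1-z)\bar{\mathcal R}(z)\big).
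$$
So (4.3) holds at $z$, with an additional factor $C(1+|z|^{-1})^2$. Integrate against $e^{tz}/2\pi i$ along the rays $\arg z=\pm7\pi/12$, joined by the arc $|z|=1/t$. Since $\int|e^{tz}||dz|\le C/t$ on this contour, the result follows. $\square$

By the Markov property and a telescoping sum,
$$
\|\Phi_{N,\varepsilon}-\Phi_{N,0}\|_{L^1(\mu_N)}\le C_{\kappa,T}\,\varepsilon N^\kappa\sum_i(t_i-t_{i-1})^{-1}.\tag{4.4}
$$

**Remark 4.2 (Optimality).** Let $g>0$, fix $N$, and take $F=(1-\bar{\mathcal L})h$ with $0\ne h\in C_c^\infty$. Then $\sigma=-\rho\neq0$. Since $1-\mathcal L_\varepsilon\le\varepsilon^{-1}(1-\mathcal L_1)$, identity (4.1) gives, for the stationary solutions,
$$
\int_0^\infty e^{-t}\Big(\mathbb EF(u_0^{N,\varepsilon})F(u^{N,\varepsilon}_t)-\mathbb EF(\bar u^N_0)F(\bar u^N_t)\Big)dt\ge\varepsilon\,(\sigma,\mathcal R_1\sigma),
$$
and $(\sigma,\mathcal R_1\sigma)>0$.

**Proposition 4.3.** *There is $c_0>0$ such that, for all large $L$ and all $N\ge L$, there is a coupling $(x,y)$ of $\mu_N$ and $\mu_L$ with*
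$$
\mathbb E|\Phi_{N,\varepsilon}(x)-\Phi_{L,\varepsilon}(y)|\le CnL^{-c_0}\qquad\text{for all }\varepsilon\ge L^{-c_0},\ T\le L^{c_0}.
$$
*For these $\varepsilon$ and $T$, the stationary laws of $\varphi^{N,\varepsilon}$ and $\varphi^{L,\varepsilon}$ on $C([0,T];H^{-1}\times H^{-1})$ are within Prokhorov distance $CL^{-c_0}$.*

*Proof.* Suppose first that $N\le L^2$. Take $K=L^{2c_0}$, and let $\varphi$ solve (2.7) in the coupled case with $\varphi_{-K}\sim\mu_N$. Apply Proposition 2.5, with $s=-K+1$ in (b) and (c). If $c_0$ is small, then
$$
\sup_{0\le t\le T}\|\varphi_t-\varphi_t^\sharp\|_{H^{-1}}\le L^{-c_0}\quad\text{on }\Omega_K .
$$
By Girsanov's theorem, the law of $\varphi^\sharp$ on $[0,T]$, conditionally on the past at time $0$, is within $L^{-c_0}$ in total variation of the law of $\varphi^{L,\varepsilon}$ started from $\varphi_0^\sharp$. Hence
$$
\mathbb E|\Phi_{N,\varepsilon}(\varphi_0)-\Phi_{L,\varepsilon}(\varphi_0^\sharp)|\le CnL^{-c_0}.
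$$
The pair $(\varphi_0,\varphi_0^\sharp)$ does not depend on $\varepsilon$. By (2.10), Lemma 3.1(ii) and the second part of Theorem 2.3,
$$
\|\mathrm{Law}(\varphi_0^\sharp)-\mu_L\|_{TV}\le L^{-c_0}+\exp\big(C(\log L)^C-cKL^{-c_0}\big)\le2L^{-c_0}.
$$
Both assertions follow. For general $N$, glue these couplings along the lattices $L,L^2,L^4,\dots,N$. The errors are summable. $\square$

**Proof of Theorem 2.1.** Given $\varepsilon$, let $L$ be the smallest odd integer for which Proposition 4.3 applies to $\varepsilon/2$ and $T$. Then $L\le C_T\varepsilon^{-1/c_0}$. For $N>L$,
$$
\|\Phi_{N,\varepsilon}-\Phi_{N,\varepsilon/2}\|_{L^1(\mu_N)}\le\|\Phi_{L,\varepsilon}-\Phi_{L,\varepsilon/2}\|_{L^1(\mu_L)}+Cn\varepsilon .
$$
Apply (4.4), with $c_0\kappa$ in place of $\kappa$, on the lattice of size $\min(N,L)$. For every $N$ we obtain
$$
\|\Phi_{N,\varepsilon}-\Phi_{N,\varepsilon/2}\|_{L^1(\mu_N)}\le C_{\kappa,T}\,\varepsilon^{1-\kappa}\sum_i(t_i-t_{i-1})^{-1}.
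$$
We may assume that $\kappa<1$. Sum this bound over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. For fixed $N$, (4.4) shows that $\Phi_{N,2^{-j}\varepsilon}\to\Phi_{N,0}$, and (2.6) follows. $\square$

**Proof of Theorem 2.2.** By Proposition 4.3, the laws of $\varphi^{N,\varepsilon}$ form a Cauchy sequence for each fixed $\varepsilon$. In particular, the measures $\bar\mu_N$ are tight in $H^{-1}$.

By Theorem 2.1, the finite dimensional distributions of $u^{N,\varepsilon}$ converge to those of $\bar u^N$ uniformly in $N$. So the latter converge as $N\to\infty$, the two limits commute, and (2.6) passes to the limit.

It remains to prove tightness on path space. By reversibility, the increments of $u^{N,\varepsilon}$ and $\bar u^N$ are half the difference of a forward and a backward martingale increment [LZ]. Each of these martingales is $\sqrt2$ times a Wiener process in $L^2(\mathbb T_N)$. The embedding $L^2\subset H^{-7/4}$ is Hilbert–Schmidt, so
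$$
\mathbb E\|u_t-u_s\|_{H^{-7/4}}^4\le C|t-s|^2
$$
uniformly in $N$ and $\varepsilon$. Kolmogorov's criterion gives tightness in $C([0,T];H^{-2})$. $\square$

## 5. Appendix

We prove Proposition 2.5. Nothing from Sections 3 and 4 is used here.

### 5.1. Gaussian estimates

The computations follow the Fourier method of [MWX]. The additional point is that they hold for time dependent mobilities, one of which may vanish.

**Lemma 5.1.** *There are bounded deterministic matrices $B_J(t)$ with $\sum_JB_J(t)=\gamma_2B$, and an event $\Omega_K$ of probability at least $1-e^{-K}$, on which the following hold for $|t|\le K$ on both lattices.*

(i) $\|Z\|_{-1/2}+\|X\|_{-1}+\|\Xi\|_{-3/2}+\|Y\|_{1/2}+\|X\circ Y\|_{-1/2}\preceq1$.

(ii) *For $|k|,J\le L^{1/20}$, the values of $\hat Z(k)$, $\hat X(k)$, $\hat Y(k)$ and $B_J$ on $\mathbb T_N$ and on $\mathbb T_L$ differ by $\preceq L^{-1/20}$.*

(iii) *The Fourier coefficients of $Z_a\Delta_JY_i$ are $\preceq J^{-1}$.*

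(iv) *Let $t\ge-K+1$, let $a$ be active at time $t$, and let $\ell,H\ge1$. Let $h$ be any path with frequencies in $\{|p|\le2\ell\}$ such that $\|h_s\|_\infty\le H$ and $\|h_s-h_t\|_\infty\le H|t-s|^{1/4}$ for $s\le t$. Then the $k$-th Fourier coefficient of*
$$
\big[X\,\Delta_JI(\Xi+Xh)-B_J(Z+h)\big]_a(t)
$$
*is $\preceq H(\ell+|k|)^6J^{-1/2}$.*

*Proof.* After expanding $h$ in Fourier modes, every random quantity that we estimate is a Gaussian polynomial of degree at most $5$. By hypercontractivity, it exceeds $K^C$ times a bound for its $L^2$ norm with probability at most $e^{-K^2}$. There are at most $e^{CK}$ sites, modes and blocks. The polynomials are Hölder continuous in their time arguments in $L^2(\mathbb P)$, with constants at most $e^{CK}$. By Kolmogorov's criterion and a union bound, it thus suffices to estimate second moments. In the same way, each $\hat Z(k)$ has $1/4$-Hölder constant $\preceq1$.

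We use throughout that the covariance of $\hat Z_a(k)$ at times $s\le t$ is $\omega_k^{-1}e^{-\omega_k\tau_a(s,t)}$.

**Step 1.** The bounds on $Z$, $X$ and $\Xi$ follow from (2.1), and the bound on $Y$ then follows from (2.2).

Let $P$ and $P'$ be Wick monomials of degrees $n$ and $n'$ in $Z_t$ and $Z_s$, where $(n,n')$ is $(1,3)$, $(2,3)$ or $(2,2)$. Let $\mathcal K$ be a multiplier whose symbol is bounded by $1$ and supported in $\{|q|\le8J\}$, and let $e_p$ be a Fourier mode. In the Wick expansion of $P\,\mathcal K(P'e_p)$, the $k$-th Fourier coefficient of the terms with $\nu$ contractions has second moment at most
$$
C\sum_{x+y+p=k}G_{n-\nu}(x)\,G_{n'-\nu}(y)\Big(\sum_zG_\nu(z)1_{|y+z+p|\le8J}\Big)^2 .
$$
Over any ball of radius $8J$, the sums of $G_1$ and $G_2$ are at most $CJ$ and $CJ^2$. So this expression is at most $CJ^2\log N$ when $\nu\le1$. When $(n,n',\nu)=(2,3,2)$ and $p=0$, it is at most $CJ^4\langle k\rangle^{-2}$.

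The time integral in $\Delta_JI$ contributes a factor $CJ^{-2}$ to the $L^2$ norm. This proves (iii). It also shows that the terms in (iv) with at most one contraction are $\preceq H\ell^3J^{-1}$.

The same bounds hold if a bounded multiplier acts on $P$. Only blocks with $J\ge c|k|$ contribute to the $k$-th coefficient of $X\circ Y$, so this coefficient has $L^2$ norm $\preceq\langle k\rangle^{-1}$. By spatial stationarity, (i) follows.

**Step 2.** Let $\chi_J$ be the symbol of $\Delta_J$, and write $\tau_i=\tau_i(s,t)$. The terms in (iv) with two contractions add up to
$$
\frac12\sum_{a',i,j,l}V_{aijl}V_{a'ijl}\sum_{q+k_1+k_2=k}\frac{\chi_J(q)}{\omega_{k_1}\omega_{k_2}}\int_{-K}^te^{-\omega_q\tau_i-\omega_{k_1}\tau_j-\omega_{k_2}\tau_l}(\hat Z+\hat h)_{a'}(k,s)\,m_i(s)\,ds .
$$
Make two replacements in this formula. First evaluate $\hat Z+\hat h$ at time $t$ and integrate from $-\infty$. Then replace the constraint by $q+k_1+k_2=0$. The result has the form $[B_J(t)(\hat Z+\hat h)(k,t)]_a$, and this defines the matrix $B_J(t)$. It is bounded by (2.1).

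Sum over $J$ and symmetrize in the three pairs $(i,q)$, $(j,k_1)$, $(l,k_2)$. Since
$$
\int_{-\infty}^t(\omega_qm_i+\omega_{k_1}m_j+\omega_{k_2}m_l)\,e^{-\omega_q\tau_i-\omega_{k_1}\tau_j-\omega_{k_2}\tau_l}ds=1,
$$
we obtain $\sum_JB_J=\gamma_2B$, whatever the mobility.

It remains to estimate the two errors. The function $\omega\mapsto e^{-\omega\tau}/\omega$ has derivative bounded by $\omega^{-2}$. So shifting $k_2$ by $k$ costs at most
$$
K^CH\langle k\rangle^6\sum_{|q|\le8J}\langle q\rangle^{-2}|\chi_J(q)|\sum_{k_2}\langle q+k_2\rangle^{-2}\langle k_2\rangle^{-3}\preceq H\langle k\rangle^6J^{-1/2}.
$$
After this shift, the change of time argument is bounded by inserting a factor $K^CH|t-s|^{1/4}$ in the integral. This also covers $s<-K$, since $t\ge-K+1$.

If $V_{aijl}\ne0$, then one of $i,j,l$ equals $a$. Since $a$ is active, $\tau_a\ge t-s$. The inserted factor therefore gains a power $\omega^{-1/4}$ on one of the three lines. By (2.1) the resulting sum is at most $CJ^{-1/2}$, which proves (iv).

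**Step 3.** For (ii) we may assume that $L$ is large. Restrict all momenta in the Fourier sums to $|k_i|\le M=L^{1/10}$. There is then no aliasing, and $|\omega_q^N-\omega_q^L|\le C|q|^4L^{-2}$. The restricted sums thus differ by at most $CM^{10}L^{-2}$ in $L^2(\mathbb P)$.

The omitted part of $\hat X(k)$ has variance at most $C/M$, and the omitted part of $B_J$ is at most $CJ/M$. Every monomial of $\Xi_a$ contains a factor $Z_a$, which decorrelates according to the clock $\tau_a$ used in $Y_a$. Hence the omitted part of $\hat Y_a(k)$ has variance at most
$$
C\sum_{k_1+k_2+k_3=k,\ \max|k_i|>M}\omega_{k_1}^{-1}\omega_{k_2}^{-1}\omega_{k_3}^{-2}\le C/M .\qquad\square
$$

From now on we work on $\Omega_K$.

### 5.2. A priori estimates

**Proof of Proposition 2.5(a).** As in Moinat and Weber [MW], we combine a Schauder estimate with the maximum principle for a smoothed solution.

Suppose that $\max_a\|\psi_a\|_\infty\le D$ on $[s_1,s']$, where $D\ge K^{C'}$ with $C'$ large. Put $n(t)=\|\psi_t\|_1$ and $\mathcal G=\mathcal N(\psi)-V'(\psi)-b$. By Lemma 5.1(i), (2.2) and the bound $\|\psi\|_{1/2}\le C(Dn)^{1/2}$,
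$$
\|\Delta_J\mathcal G\|_\infty\preceq JD+n+J^{1/2}D^2+D^{3/2}n^{1/2}\preceq JD^{3/2}+D^{5/2}+D^{1/2}n .\tag{5.1}
$$
Blocks with $J\le D$ contribute at most $CD^2$ to $n$. So do the components which are not active throughout.

For the other components and $J>D$, use Duhamel's formula from the midpoint $t'$ of $[s_1,t]$. We get
$$
n(t)\le CD^2+CD(t-s_1)^{-1/2}+K^CD^{-1/2}\sup_{[t',t]}n .
$$
Multiply by $\min(D^{-1},(t-s_1)^{1/2})$ and take the supremum over $t$. The last term is absorbed, and so
$$
n(t)\le CD^2\qquad\text{for }t\ge s_1+D^{-2}.\tag{5.2}
$$

For these times let $\psi^\circ=\pi_J\psi$ with $J\asymp D^{5/4}$. By (5.2) and (2.2),
$$
\|\psi-\psi^\circ\|_\infty\le CD^{3/4},\qquad \|\pi_JV'(\psi)-V'(\psi^\circ)\|_\infty\le CD^{11/4}.
$$
By (5.1), also $\|\pi_J\mathcal G\|_\infty\preceq D^{11/4}$. Hence
$$
\partial_t\psi^\circ=-m\big(A\psi^\circ+V'(\psi^\circ)+O(K^CD^{11/4})\big).
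$$
Since $g\ge0$, we have $\psi_aV_a(\psi)\ge\lambda_a\psi_a^4$. For an active component, the maximum principle then shows that $y=\|\psi_a^\circ\|_\infty$ satisfies $y'\le-\lambda_ay^3/2$ as long as $y\ge D/8$. It follows that $\max_a\|\psi_a\|_\infty\le D/2$ on $[s_1+CD^{-2},s']$.

Start from any finite bound on $[s,s']$ and repeat this halving until $D$ is comparable to $K^{C'}$. The waiting times form a geometric series, whose sum is less than $1/2$. A last application of (5.2) gives $n\preceq1$. $\square$

### 5.3. Comparison of two lattices

**Proof of Proposition 2.5(b).** We use a form of the paracontrolled ansatz [GIP, CC] with a smooth coefficient. Let $\ell$ be a dyadic number comparable to a small fixed power of $L$, and put $J_0=\ell^2$ and $J=\ell^{40}$. In this proof a quantity is called *small* if it is $\preceq\ell^{-1/2}$. Equations are considered only for active components.

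**Step 1 (The ansatz).** Let $h=\pi_\ell(Y^N+\psi)$ on $[s,s']$, and let $h=0$ before time $s$. Then
$$
\|h\|_{1/2}\preceq1,\qquad \|h\|_1\preceq\ell^{1/2},\qquad \|Y^N+\psi-h\|_\infty\text{ is small on }[s,s'].
$$
The equation gives $\|\partial_t(Y^N+\psi)\|_{-3/2}\preceq1$. So for $t\ge s+1$, the path $h$ satisfies the hypothesis of Lemma 5.1(iv) with $H\preceq\ell^{3/2}$.

For $M\in\{N,L\}$ define
$$
\zeta^M=-I(X^Mh),\qquad w=\pi_{J_0}(\psi-\zeta^N),\qquad \tilde\psi=\zeta^L+w,\qquad \mathcal Q^M(\cdot)=\mathcal N^M(\cdot)-X^Mh .
$$
By (2.2), $\|\zeta^M\|_1+\|w\|_1\preceq1$.

Let $\psi'$ be a field on $\mathbb T_M$ such that $\|\psi'\|_1\preceq1$ and $\|Y^M+\psi'-h\|_\infty$ is small. By (2.2) and Lemma 5.1(i), $\mathcal Q^M(\psi')$ is the sum of $X^M\succ(Y^M+\psi'-h)$ and a term whose $\|\cdot\|_{-1/2}$ norm is $\preceq\ell^{1/2}$. Therefore
$$
\|(1-\pi_{J_0})\mathcal Q^M(\psi')\|_{-1}\ \text{ is small.}\tag{5.3}
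$$
Moreover
$$
(\partial_t+mA)(\psi-\zeta^N)=-m\big(\mathcal Q^N(\psi)-b\big).\tag{5.4}
$$
Apply $1-\pi_{J_0}$ to (5.4), and use (5.3) and Duhamel's formula. This shows that $\|\psi-\zeta^N-w\|_1$ is small for $t\ge s+1$.

**Step 2 (The low modes do not depend on the lattice).** Write $f=Y^M+\zeta^M+w$ as $f=F+\eta$, where
$$
F=\pi_Jf,\qquad \eta=-\sum_{J'>J}\Delta_{J'}I(\Xi+Xh).
$$
We have $\|\eta\|_{1/2}\preceq1$ and $\|\eta\|_\infty\preceq J^{-1/2}$.

By Lemma 5.1(ii), the trigonometric polynomials $F^N$ and $F^L$ differ by $\preceq J^CL^{-1/20}$, with an absolute exponent $C$. We choose the power defining $\ell$ so that all errors of this form are small. Then $\|F-h\|_\infty$ is small on both lattices. In particular, (5.3) applies to $\tilde\psi$.

Put $B_\le=\sum_{J'\le J}B_{J'}$ and $B_>=\gamma_2B-B_\le$. Then $\mathcal Q^M(\zeta^M+w)=T_1+T_2+T_3+T_4$, where
$$
\begin{aligned}
T_1&=X(F-h)+V''(F)Z+V'(F)+(r+B_\le)(Z+F),\\
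T_2&=X\eta+B_>(Z+h),\\
T_3&=\big(V'''(h)\eta\big)Z+\big(V'''(F-h+\tfrac12\eta)\eta\big)Z,\\
T_4&=B_>(F-h)+(r+\gamma_2B)\eta+V'(f)-V'(F).
\end{aligned}
$$

* The function $\pi_{J_0}T_1$ involves only modes of $Z$, $X$ and $F$ of size at most $CJ$. By Lemma 5.1(ii), its values on the two lattices have a small difference.
* By Lemma 5.1(iv), $\|\pi_{J_0}T_2\|_\infty\preceq\ell^6\cdot\ell^{3/2}\cdot\ell^{12}J^{-1/2}$, which is small.
* By Lemma 5.1(iii) and the bound $\|(1-\pi_J)\zeta^M\|_{1/2}\preceq J^{-1/2}$, the $k$-th coefficient of $Z_a\eta_i$ is $\preceq\langle k\rangle^{1/2}J^{-1/2}$. So the first part of $\pi_{J_0}T_3$ is small. In the second part of $T_3$, the factor in front of $Z$ is small in $\|\cdot\|_{1/2}$ by (2.2), so the product is small in $\|\cdot\|_{-1/2}$.
* The term $T_4$ is small in the supremum norm.

Combining this with (2.9), Step 1 and (5.3), we find that
$$
\|\pi_{J_0}\mathcal Q^N(\psi)-\mathcal Q^L(\tilde\psi)\|_{-1}\ \text{ is small.}
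$$

**Step 3 (Conclusion).** Apply $\pi_{J_0}$ to (5.4) and add the equation of $\zeta^L$. Then $\tilde\psi$ solves (2.8) on $\mathbb T_L$ with forcing $\pi_{J_0}b+e$, where
$$
e=\mathcal Q^L(\tilde\psi)-\pi_{J_0}\mathcal Q^N(\psi)+(A^L-A^N)w
$$
is small in $\|\cdot\|_{-1}$. Both $Y^N+\psi$ and $Y^L+\tilde\psi$ are at a small $L^2$ distance from $h$. Finally, $\|Z^N-Z^L\|_{H^{-1}}$ is small, by Lemma 5.1(ii) for the modes up to $2J$ and by Lemma 5.1(i) for the others. $\square$

**Proof of Proposition 2.5(c).** Let $\psi^\sharp$ start from $\tilde\psi_{s+1}$ and solve (2.8) with forcing $b^\sharp=-\beta_0\delta$. Here $\delta=\psi^\sharp-\tilde\psi$ and $\beta_0=K^{C'}$ with $C'$ large. Then
$$
\big(\partial_t+m(A+\beta_0)\big)\delta=-m\big(\mathcal N(\tilde\psi+\delta)-\mathcal N(\tilde\psi)+e\big).
$$
Let $x$ and $y$ be the suprema of $\|\delta\|_\infty$ and $\|\delta\|_1$ up to the first time at which $\|\delta\|_1=1$. By (2.9) and Duhamel's formula,
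$$
\|\Delta_J\delta\|_\infty\preceq\frac{Jx+J^{1/2}y+JL^{-c}}{J^2+\beta_0}.
$$
Since $x\le Cy$, this gives
$$
x\preceq\beta_0^{-1/2}(y+L^{-c}),\qquad y\preceq x+\beta_0^{-1/4}y+L^{-c}.
$$
For large $C'$ we conclude that $y\preceq L^{-c}$. When $L$ is a large enough power of $K$, the level $1$ is therefore never reached, and $\int|m^{1/2}b^\sharp|^2dt<L^{-c}$.

Finally, switch the forcing off when this integral reaches $L^{-c}$. This changes nothing on $\Omega_K$ and gives the required bound everywhere. The construction is non-anticipating, so its restriction to $t\le0$ does not depend on the later mobility. $\square$

## References

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006).

[B1] C.-E. Bréhier, Strong and weak orders in averaging for SPDEs, *Stochastic Process. Appl.* 122 (2012).

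[B2] C.-E. Bréhier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, *Stochastic Process. Appl.* 130 (2020).

[BD] R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, *Comm. Pure Appl. Math.* 77 (2024).

[BeK] N. Berglund, C. Kuehn, Regularity structures and renormalisation of FitzHugh–Nagumo SPDEs in three space dimensions, *Electron. J. Probab.* 21 (2016); corrigendum, arXiv:1805.02890.

[BK] F. Barthe, A. V. Kolesnikov, Mass transport and variants of the logarithmic Sobolev inequality, *J. Geom. Anal.* 18 (2008).

[C] S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations, *Ann. Appl. Probab.* 19 (2009).

[CC] R. Catellier, K. Chouk, Paracontrolled distributions and the 3-dimensional stochastic quantization equation, *Ann. Probab.* 46 (2018).

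[CE] D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, *Arch. Ration. Mech. Anal.* 161 (2002).

[CF] S. Cerrai, M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, *Probab. Theory Related Fields* 144 (2009).

[CGH] D. Cordero-Erausquin, W. Gangbo, C. Houdré, Inequalities for generalized entropy and optimal transportation, *Contemp. Math.* 353 (2004).

[CX] Y. Chen, W. Xu, Periodic homogenisation for $P(\phi)_2$, arXiv:2311.16398.

[CZ] S. Cerrai, Y. Zhu, Averaging principle for slow-fast systems of stochastic PDEs with rough coefficients, arXiv:2212.14552.

[DLPSS] M. H. Duong, A. Lamacz, M. A. Peletier, A. Schlichting, U. Sharma, Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics, *Nonlinearity* 31 (2018).

[DS] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).

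[FHM] R. Folk, Yu. Holovatch, G. Moser, Field theory of bi- and tetracritical points: relaxational dynamics, arXiv:0809.3146.

[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015).

[GSX] Y. Ge, X. Sun, Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise, arXiv preprint (2021).

[H] M. Hairer, A theory of regularity structures, *Invent. Math.* 198 (2014).

[HM] M. Hairer, K. Matetski, Discretisations of rough stochastic PDEs, *Ann. Probab.* 46 (2018).

[HS] M. Hairer, H. Singh, Periodic space-time homogenisation of the $\phi^4_2$ equation, *J. Funct. Anal.* 288 (2025).

[K] R. Z. Khasminskii, On the principle of averaging the Itô's stochastic differential equations, *Kybernetika* 4 (1968).

[KS] A. Kulik, M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, *Ann. Probab.* 48 (2020).

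[LL] F. Legoll, T. Lelièvre, Effective dynamics using conditional expectations, *Nonlinearity* 23 (2010).

[LLO] F. Legoll, T. Lelièvre, S. Olla, Pathwise estimates for an effective dynamics, *Stochastic Process. Appl.* 127 (2017).

[LPXY] M. Li, B. Pei, Y. Xu, X. Yue, Averaging principle for slow-fast systems of PDEs with rough drivers, arXiv:2510.22269.

[LS] V. A. Liskevich, Yu. A. Semenov, Dirichlet operators: a priori estimates and the uniqueness problem, *J. Funct. Anal.* 109 (1992).

[LZ] T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).

[MP] J. Martin, N. Perkowski, Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model, *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019).

[MW] A. Moinat, H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, *Comm. Pure Appl. Math.* 73 (2020).

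[MWX] J.-C. Mourrat, H. Weber, W. Xu, Construction of $\Phi^4_3$ diagrams for pedestrians, *Springer Proc. Math. Stat.* 209 (2017).

[PW] J. Peroni, H. Weber, Ergodicity of the infinite-volume $\Phi^4_3$ dynamics up to the critical temperature, arXiv:2612.37339.

[RXY] M. Röckner, L. Xie, L. Yang, Asymptotic behavior of multiscale stochastic partial differential equations, arXiv:2010.14897.

[S] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.

[ZZ] R. Zhu, X. Zhu, Lattice approximation to the dynamical $\Phi^4_3$ model, *Ann. Probab.* 46 (2018).
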